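\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\LL}{\ensuremath{\mathbb{L}}}
\newcommand{\N}{\ensuremath{\mathbb{N}}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\F}{\ensuremath{\mathbb{F}}}
\newcommand{\Pro}{\ensuremath{\mathbb{P}}}
\newcommand{\A}{\ensuremath{\mathbb{A}}}
\newcommand{\m}{\ensuremath{\mathfrak{m}}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Motivic Igusa series]{Motivic Igusa series for rational surface singularities and toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicaise studied the motivic Igusa Poincar\'e series $Q_{geom}(T)$ of a toric surface singularity. We treat arbitrary rational surface singularities. We prove that their series is rational in every characteristic, and that over an algebraically closed field the class of each jet scheme is a polynomial in $\LL$. When the fundamental cycle is reduced, we give a closed formula in terms of the resolution graph. For toric surfaces, this corrects the earlier formula. We also compute $Q_{geom}(T)$ for toric varieties of any dimension in characteristic zero, and show that in dimension three it no longer determines the multiplicity.
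\end{abstract}

\maketitle

\section{Introduction}
Unless we say otherwise, $k$ is a perfect field of arbitrary characteristic.

Let $X$ be a variety over the ring of integers $\mathcal{O}$ of a local field, with uniformizer $\pi$. The Igusa Poincar\'e series of $X$ is
\[Q(T)=\sum_{n\geq 0}|X(\mathcal{O}/\pi^{n+1})|\,T^{n}\ .\]
In characteristic zero it is rational, by resolution of singularities; see \cite{Denef}. For $\mathcal{O}=\F_q[[t]]$, rationality is an open problem. The motivic version, due to Denef and Loeser \cite{DL}, is the series
\[Q_{geom}(T)=\sum_{n\geq 0}[\mathcal{L}_{n}(X)]T^{n}\]
of the classes of the jet schemes of a variety $X$ over $k$.

The usual method to study this series needs a log resolution of the ideal of $X$ in a smooth ambient space. A resolution of $X$ itself is not enough, because most jets do not lift to arcs. Thus the method is hard to apply even to a surface, when the embedding dimension is large, and in positive characteristic the required resolution is not known to exist. Outside the hypersurface case, formulas are known for monomial ideals \cite{HMY}, generic determinantal varieties \cite{Doc}, and monomial curves with a plane semigroup \cite{MVV}, among others. Toric surfaces were considered by Nicaise \cite{Nic}, who answered a question of Lejeune-Jalabert and Reguera \cite{LejReg}. Mourtada \cite{Mou} found the irreducible components of their jet schemes. The geometric Poincar\'e series, which only counts liftable jets, is known for all toric varieties, by Cobo Pablos and Gonz\'alez P\'erez \cite{CoGo}.

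Toric surface singularities are rational, and they are toric. In this paper we keep one of these properties at a time. For rational singularities we replace the embedded resolution by a recursion on the tree of infinitely near singular points. De Jong and van Straten \cite{JS} used this tree in deformation theory. It is suited to jets because all tangent cones that occur in it are defined by quadrics.

The paper is organized as follows. Section \ref{Motivic} fixes the notation and deals with smooth points. Section \ref{blow} describes how jets behave under the blow-up of a point whose tangent cone is defined by quadrics. In Section \ref{rational} we prove that $Q_{geom}(T)$ is rational for every rational surface singularity, and that its coefficients are polynomials in $\LL$ if $k$ is algebraically closed (Theorem \ref{main}). In particular, $Q(T)$ is rational over $\F_q[[t]]$ for every surface over $\F_q$ with rational singularities (Corollary \ref{finite}). In Section \ref{comput} we obtain a closed formula when the fundamental cycle is reduced (Theorem \ref{formula}). Section \ref{poles} specializes to toric surfaces (Theorem \ref{toricsurf}). Our formula differs from the one in \cite{Nic}, but it confirms the description given there of the information contained in the series. Section \ref{toric} contains the formula for all toric varieties (Theorem \ref{toricall}), and a counterexample in dimension three (Proposition \ref{example}).

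Two questions remain open. We do not prove rationality in positive characteristic for general varieties. And when the fundamental cycle is not reduced, our recursion computes the series, but we do not know whether the result depends only on the resolution graph.

\section{Motivic Poincar\'e series}\label{Motivic}
We write $\LL$ for the class of the affine line in the Grothendieck ring of $k$-varieties, and $\mathcal{M}_k$ for the localization of this ring at $\LL$. The subring $\Z[\LL^{\pm1}]$ is a ring of Laurent polynomials. We put
\[\theta=1-\LL^{-1},\qquad \phi(v)=\frac{v}{1-v}\ .\]

For $n\geq 1$, let $J_n(X)=\mathcal{L}_{n-1}(X)$ be the reduced scheme of $k[t]/t^n$-points of $X$. If $C\subset X$ is locally closed, $J_n(X)_C$ consists of the jets with origin in $C$. From now on, $Q_{geom}(T)$ denotes the local series at a closed point $O$. For a surface, it is convenient to use
\[\mathcal{Q}(U)=\sum_{n\geq1}[J_n(X)_O]\,\LL^{-2n}U^n,\qquad\mbox{so that}\quad T\,Q_{geom}(T)=\mathcal{Q}(\LL^2T)\ .\]

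Let $A$ be smooth of dimension $e$. The cylinder of arcs over a constructible set $B\subset J_n(A)$ has measure $\mu=[B]\LL^{-en}$. We need the change of variables formula only for blow-ups of closed points: on arcs of order $a$ along the exceptional divisor, the blow-up multiplies measures by $\LL^{-(e-1)a}$. This holds in $\mathcal{M}_k$ in every characteristic, as one sees in the standard charts; see also \cite{CNS}.

Let $\mathcal{R}$ be $\Z[\LL^{\pm1}]$ if $k$ is algebraically closed, and $\mathcal{M}_k$ otherwise. We call a function on a Presburger set $S\subset\Z^r$ \emph{conical} if it is an $\mathcal{R}$-linear combination of functions
\[\alpha\mapsto\sum_{(\alpha,\beta)\in B}\LL^{\ell(\alpha,\beta)}\ .\]
Here $B\subset S\times\Z^s$ is a Presburger set with finite fibers over $S$, and $\ell$ is affine linear with integer coefficients. By adding variables to $\beta$, one sees that conical functions are stable under composition with Presburger maps, multiplication by $\LL$ raised to a Presburger function, and summation over Presburger families of finite sets. Moreover, a function is conical if it is conical on each part of a finite Presburger partition.

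\begin{lemma}\label{conical}
If $f$ is conical on $\Z_{\geq1}$, then $\sum_n f(n)U^n$ lies in the ring generated over $\mathcal{R}[U]$ by the series $(1-\LL^aU^b)^{-1}$, with $a\in\Z$ and $b\geq1$.
\end{lemma}
\begin{proof}
A Presburger set $B$ is a finite disjoint union of sets $v_0+\N v_1+\dots+\N v_p$, with $v_1,\ldots,v_p$ linearly independent \cite{GS}\cite{ES}. The first coordinate of each of these $p$ vectors is non-negative, since $n\geq1$ on $B$. It is non-zero, since the fibers are finite. So each piece contributes a product of geometric series.
\end{proof}

For the recursion we have to allow contact conditions. Let $Y$ be an integral surface, let $C\subset Y$ be locally closed of dimension at most one, and let $g=(g_1,\ldots,g_r)$ be regular functions near $C$. For $n\geq1$ and $b\in\Z^r$, we define
\[N(Y,C,g;n,b)=\big[\{\gamma\in J_n(Y)_C\ |\ g_i(\gamma)\equiv0 \bmod t^{\min(b_i,n)}\mbox{ for all }i\}\big]\ .\]
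An index with $b_i\leq0$ imposes no condition.

\begin{lemma}\label{smooth}
Suppose that $C$ lies in the smooth locus of $Y$. If $k$ is algebraically closed, suppose also that the curves in $C$ are rational. Then $N(Y,C,g;n,b)$ is a conical function of $(n,b)$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is smooth, that no $g_i$ is zero, and that $b_i\leq n$. Then $\LL^{-2n}N$ is the measure of the set of arcs with origin in $C$ and with $\ord g_i\geq b_i$ for all $i$. By inclusion and exclusion, it suffices to treat the set defined by $\ord g_i<b_i$ for all $i\in S$, where $S\subset\{1,\ldots,r\}$.

Choose a composition $\pi$ of blow-ups of closed points over the zero locus of $\prod_{i\in S}g_i$, such that the preimage of this locus is a divisor $\sum E_j$ with strict normal crossings. Let $N_{ij}$ and $\nu_j-1$ be the orders of $g_i$ and of the Jacobian of $\pi$ along $E_j$. With the usual notation $E_I^{o}$ for the strata, the measure is
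\[\LL^{-2}\sum_I\,[E_I^{o}\cap\pi^{-1}(C)]\,(\LL-1)^{|I|}\sum_{a}\LL^{-\sum_j\nu_ja_j}\ .\]
The inner sum runs over the $a\in\Z_{\geq1}^I$ with $\sum_jN_{ij}a_j<b_i$ for all $i\in S$. It is finite, because each $j$ has $N_{ij}>0$ for some $i\in S$. If $k$ is algebraically closed, the sets $E_I^{o}\cap\pi^{-1}(C)$ consist of points and rational curves, so their classes lie in $\Z[\LL]$.
\end{proof}

\section{Jets and blow-ups}\label{blow}
Let $P$ be a singular $k$-rational point of an integral surface $Y$, with embedding dimension $e$. We say that $P$ is \emph{quadratic} if the ideal of its tangent cone is generated by quadrics. Assume that this is the case.

After shrinking $Y$, we embed it in a smooth variety $A$ of dimension $e$. Let $I$ be its ideal, and let $\m$ be the maximal ideal of $\mathcal{O}_{A,P}$. Choose $f_1,\ldots,f_s\in I$ of order two whose initial forms generate the ideal of the tangent cone. Then $I\cap\m^j=(f_1,\ldots,f_s)\m^{j-2}$ for $j\geq2$. Let $Y'\subset A'$ be the blow-ups at $P$, and let $x$ be a local equation of the exceptional divisor in $A'$. It follows that the $f_l/x^2$ generate the ideal $I'$ of $Y'$ along this divisor:
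\begin{equation}\label{total}
I\,\mathcal{O}_{A'}=x^2I'\ .
\end{equation}

Take local coordinates $z_1,\ldots,z_e$ on $A$ at $P$, and functions $h_1,\ldots,h_p\in\m^2$. Fix integers $n\geq1$, $1\leq b_i\leq n$ and $c_l\leq n$. Let $B\subset J_n(Y)_P$ be defined by
\[z_i\equiv0\bmod t^{b_i},\qquad h_l\equiv0\bmod t^{c_l}\ .\]
Let $B_0\subset B$ be the subset where all $z_i$ are divisible by $t^{\lceil n/2\rceil}$. The rest of $B$ is the disjoint union of the sets $B_{a,j}$, for $1\leq a<n/2$ and $1\leq j\leq e$. On $B_{a,j}$, the least order of a coordinate is $a$, and $z_j$ is the first coordinate of this order.

On the $j$-th chart of $A'$ we use the coordinates $x=z_j$ and $y_i=z_i/x$, $i\neq j$. Let $C_j$ be the locally closed subset of $Y'$ defined in this chart by $x=y_1=\dots=y_{j-1}=0$.

\begin{lemma}\label{step}
The set $B_0$ is an affine space of dimension $\sum_i(n-\max(b_i,\lceil n/2\rceil))$. The set $B_{a,j}$ is empty if $b_j>a$. If $b_j\leq a$, put $n'=n-2a$ and
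\[N'(b)=N\big(Y',C_j,(x,y_i,h_l/x^2);\,n',(b,b_i-a,c_l-2a)\big)\ .\]
Then
\[[B_{a,j}]=\LL^{\sum_{i\neq j}(n-a-\max(n',\,b_i-a))}\cdot
\begin{cases}\LL^{2a}\,(N'(a)-N'(a+1))&\mbox{if }a<n',\\
(\LL-1)\LL^{n-a-1}\,N'(n')&\mbox{if }a\geq n'.\end{cases}\]
\end{lemma}
\begin{proof}
If all $z_i$ are divisible by $t^{\lceil n/2\rceil}$, then every element of $\m^2$ vanishes modulo $t^n$. This applies to the $f_l$ and the $h_l$, so only the conditions on the $z_i$ remain. This proves the first assertion.

Now consider a jet on $A$ with $\ord z_j=a$ and with all $\ord z_i\geq a$. To give such a jet is to give $x$ modulo $t^n$, of order $a$, and the $y_i$ modulo $t^{n-a}$. Let $\gamma'$ be the jet $(x,y)$ modulo $t^{n'}$ on $A'$. For $h\in\m^2$ and $c\leq n$, the function $h$ vanishes modulo $t^c$ if and only if $h/x^2$ vanishes modulo $t^{c-2a}$, and this depends only on $\gamma'$. By (\ref{total}), our jet lies on $Y$ if and only if $\gamma'$ lies on $Y'$. The index $j$ is the first one with $\ord z_j=a$ if and only if the origin of $\gamma'$ lies in $C_j$. The condition on $z_i$, for $i\neq j$, becomes $y_i\equiv0\bmod t^{b_i-a}$.

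So $B_{a,j}$ is the product of a set of jets $\gamma'$ and the set of choices for the coefficients of $x$ and the $y_i$ in degrees at least $n'$. For $y_i$ there are $n-a-\max(n',b_i-a)$ free coefficients. If $a<n'$, then $x$ has order $a$ on $\gamma'$, and it has $2a$ further free coefficients. If $a\geq n'$, then $x$ vanishes on $\gamma'$, and it has one non-zero coefficient followed by $n-a-1$ free ones.
\end{proof}

\section{The Igusa Poincar\'e series for rational singularities}\label{rational}
A singular point $P$ of a normal surface $Y$ is rational if $R^1\pi_*\mathcal{O}$ vanishes at $P$ for a resolution $\pi$. We recall the facts we need, for $k$ algebraically closed. Let $Z$ be the fundamental cycle on the minimal resolution $\tilde Y$.

\begin{enumerate}
\item[(R1)] The exceptional curves are smooth and rational, and they form a tree with normal crossings. The maximal ideal generates $\mathcal{O}_{\tilde Y}(-Z)$. The multiplicity is $m=-Z^2$, and the embedding dimension is $m+1$ \cite{Artin}.
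\item[(R2)] The blow-up $Y'$ of $P$ is normal and has rational singularities. It is obtained from $\tilde Y$ by contracting the curves $E$ with $Z\cdot E=0$. Finitely many blow-ups of singular points give $\tilde Y$ \cite{Tju}\cite{Lip}.
\item[(R3)] The point $P$ is quadratic \cite{Wahl}.
\end{enumerate}
To see (R3) in any characteristic, note that the tangent cone is Cohen--Macaulay, by (R1) and Sally's theorem \cite{Sally}. Its quotient by two general linear forms has length $m$ and embedding dimension $m-1$. So this quotient is defined by all quadrics, and the ideal of the cone is generated in degree two.

Blowing up commutes with extension of the base field, and so does the formation of the tangent cone. Hence, over a perfect field, $P$ is still quadratic if it is $k$-rational, and $Y'$ is still normal with rational singularities. The \emph{height} of $P$ is the number of rounds of blow-ups needed to resolve it.

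\begin{theorem}\label{main}
Let $O$ be a rational singular point of a normal surface $X$ over a perfect field $k$. Then $Q_{geom}(T)$ lies in the ring generated over $\mathcal{M}_k[T]$ by the series $(1-\LL^aT^b)^{-1}$, with $a\in\Z$ and $b\geq1$.

If $k$ is algebraically closed, we can replace $\mathcal{M}_k$ by $\Z[\LL^{\pm1}]$, and $[\mathcal{L}_n(X)_O]$ is a polynomial in $\LL$ for every $n$.
\end{theorem}
\begin{proof}
We prove a stronger statement: for every rational singular point $P$ of a normal surface $Y$, and for every tuple $g$ of functions at $P$, the function $N(Y,P,g;n,b)$ is conical. We use induction on the height of $P$.

Let $k'$ be the residue field of $P$. Jets with origin $P$ are the same as jets of $Y_{k'}$ at the canonical $k'$-point over $P$. The map $\mathcal{M}_{k'}\to\mathcal{M}_k$ is $\Z[\LL^{\pm1}]$-linear, so it preserves conical functions. Thus we may assume that $P$ is $k$-rational.

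We partition the set of all $(n,b)$ into finitely many Presburger sets, and we consider one of them. After removing the indices with $b_i\leq0$, replacing $b_i$ by $\min(b_i,n)$, and renumbering, we have
\[n\geq b_1\geq\dots\geq b_r\geq1\ .\]
If some $g_i$ is a unit, then $N=0$. Otherwise, because of these inequalities, we can subtract from $g_i$ any $k$-linear combination of $g_1,\ldots,g_{i-1}$ without changing $N$. By Gaussian elimination, we arrange that the $g_i$ which do not lie in the square of the maximal ideal have linearly independent differentials. We lift all $g_i$ to a minimal smooth ambient space $A$. Then some of them lie in $\m^2$, and the others are part of a system of coordinates. For the missing coordinates we impose the empty condition of vanishing modulo $t$. This new tuple of functions depends only on the part of the partition, and not on $(n,b)$.

By (R3), Lemma \ref{step} applies. It expresses $N(Y,P,g;n,b)$ in terms of finitely many functions $N(Y',C_j,g';\,\cdot\,,\,\cdot\,)$, by operations that preserve conical functions. The sum over $a$ is finite, since $a<n/2$.

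Each $C_j$ is the union of finitely many singular points of $Y'$ and a subset of the smooth locus. By (R2), the singular points are rational and of smaller height, so the induction hypothesis applies to them. Lemma \ref{smooth} applies to the remaining part, whose curves are rational if $k$ is algebraically closed, by (R1) and (R2). This completes the induction.

Now take the empty tuple $g$ and apply Lemma \ref{conical}. If $k$ is algebraically closed, then $[\mathcal{L}_n(X)_O]$ is a Laurent polynomial in $\LL$. It has no negative powers, since the weights in the compactly supported cohomology of a variety are non-negative.
\end{proof}

\begin{corollary}\label{finite}
Let $X$ be a normal surface over $\F_q$ with at most rational singularities. Then
$\sum_{n\geq0}|X(\F_q[t]/t^{n+1})|\,T^n$ is a rational function.
\end{corollary}
\begin{proof}
The smooth locus contributes $|X_{sm}(\F_q)|/(1-q^2T)$. For each of the finitely many singular points, apply the point counting morphism $\mathcal{M}_{\F_q}\to\Z[1/q]$ to Theorem \ref{main}.
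\end{proof}

\section{The computations}\label{comput}
In this section and the next one, $k$ is algebraically closed. Let $(X,O)$ be a rational surface singularity with reduced fundamental cycle, and let $\Gamma$ be the dual graph of its minimal resolution. The assumption means that $-E^2\geq\mathrm{val}(E)$ for each vertex $E$. Let $E^{o}$ be the part of $E$ that lies on no other exceptional curve, so that $[E^{o}]=\LL+1-\mathrm{val}(E)$.

By (R2), we can read the tree of infinitely near singular points from $\Gamma$. Each point $P$ corresponds to a connected subgraph $\Gamma_P$, and $\Gamma_O=\Gamma$. Its fundamental cycle is $Z_P=\sum_{E\in\Gamma_P}E$, and its multiplicity is $m_P=-Z_P^2$. The children of $P$ correspond to the connected components of $\{E\in\Gamma_P\,|\,Z_P\cdot E=0\}$. We write $P^-$ for the parent of $P$.

The \emph{level} $P(E)$ of a vertex $E$ is the unique point $P$ with $E\in\Gamma_P$ and $Z_P\cdot E<0$. Suppose that $P\neq O$ and $E\in\Gamma_P$. Since $Z_{P^-}\cdot E=0$, the number $-Z_P\cdot E$ is the number of neighbours of $E$ of level $P^-$. This has two consequences. The levels of adjacent vertices are equal, or one is the parent of the other. And there are exactly $m_P$ edges between the levels $P$ and $P^-$.

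Let $d_P$ be the number of points on the path from $O$ to $P$, both ends included, and let $\kappa_P$ be the sum of the numbers $m-2$ over these points. We put
\[w_P=\LL^{\kappa_P-1}U^{2d_P},\qquad w_E=w_{P(E)},\qquad w_{O^-}=\LL^{-1}\ .\]
Thus $w_P=\LL^{m_P-2}U^2w_{P^-}$ for all $P$. Finally, for $c\geq1$, we put
\[G_c(v)=\frac{\theta U}{1-U}\Big(\Delta\,\big(\phi(v)-\phi(U^cv)\big)-\theta\,\phi(v)\Big),\qquad
\Delta=\frac{1-\LL^{-1}U}{1-U}\ .\]

\begin{theorem}\label{formula}
If the fundamental cycle of $(X,O)$ is reduced, then
\begin{eqnarray*}
\mathcal{Q}(U)&=&\sum_P\frac{\theta\,(w_P+\LL^{-1}Uw_{P^-})}{(1-w_{P^-})(1-w_P)}
+\frac{\theta\,\LL^{-1}U}{1-U}\sum_E[E^{o}]\,\phi(w_E)\\
&&+\frac{\theta^2U}{1-U}\sum_{P(E)\neq P(E')}\phi(w_E)\phi(w_{E'})+\sum_{P(E)=P(E')}G_1(w_E)\ .
\end{eqnarray*}
The last two sums run over the edges $\{E,E'\}$ of $\Gamma$, and the factor $\theta/(1-w_{O^-})$ is read as $1$. In particular, the series depends only on the weighted graph $\Gamma$. It does not depend on the analytic structure or on the characteristic.
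\end{theorem}

For the proof we use a series in two variables. Let $P$ be a point of a surface $Y$, and let $x$ be a function that vanishes at $P$. Embed $Y$ locally in a smooth variety $A$ of dimension $e$, with ideal $I$, in such a way that $x$ lifts to a coordinate on $A$. We define
\[F(n,b)=\LL^{(e-2)n}\,\mu\{\gamma\in\mathcal{L}(A)_P\ |\ \ord I\geq n,\ \ord x=b\},\]
\[F(v)=\sum_{n,b\geq1}F(n,b)\,\LL^bU^nv^b\ .\]
For $b<n$, the class $\LL^{2n}F(n,b)$ counts the jets in $J_n(Y)_P$ with $\ord x=b$. For $b\geq n$, it is $\theta\LL^{n-b}$ times the class of the jets with $x\equiv0$. Hence $F$ depends only on the formal germ of $Y$ and on the ideal $(x)$.

\begin{lemma}\label{Ac}
For the surface $u_1u_2=x^c$ at the origin, $F(v)=G_c(v)$.
\end{lemma}
\begin{proof}
The condition $\ord x=b$ has measure $\theta\LL^{-b}$. If $n\leq cb$, the equation becomes $\ord(u_1u_2)\geq n$, with $u_1$ and $u_2$ of positive order. This has measure $\LL^{-n}(1+(n-2)\theta)$. If $n>cb$, the order of $u_1$ is one of $1,\ldots,cb-1$, and each value contributes $\theta\LL^{-n}$. So
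\[\LL^bF(n,b)=\begin{cases}\theta\,(1+(n-2)\theta)&\mbox{if }n\leq cb,\\ \theta^2(cb-1)&\mbox{if }n>cb.\end{cases}\]
The successive differences of this sequence in $n$ are $\theta\LL^{-1}$ for $n=1$, then $\theta^2$ for $2\leq n\leq cb$, then $-\theta\LL^{-1}$ for $n=cb+1$, and zero afterwards. Since $\Delta=\LL^{-1}+\theta/(1-U)$, we get
\[(1-U)\sum_n\LL^bF(n,b)U^n=\theta U\big(\Delta(1-U^{cb})-\theta\big)\ .\]
Multiply by $v^b$ and sum over $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $P\neq O$ be an infinitely near singular point, lying on a surface $Y$, and put $m=m_P$. Let $x$ be a local generator at $P$ of the pull-back of the maximal ideal of $P^-$. Near $\Gamma_P$, the divisor of $x$ on the resolution is $Z_{P^-}$. So it consists of $Z_P$ and $m$ transversal curves of level $P^-$. As $x$ has order one along $Z_P$, it does not lie in the square of the maximal ideal. Thus it is a coordinate on a minimal ambient space $A$, which has dimension $e=m+1$. Let $F_P(v)$ be the associated series, and put $v'=\LL^{m-2}U^2v$.

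We sort the arcs on $A$ by the order $a$ of the maximal ideal of $P$. If $2a\geq n$, the condition $\ord I\geq n$ is automatic. These arcs contribute $\theta\LL^{(e-2)n-(e-1)\lceil n/2\rceil}$ to $\LL^bF_P(n,b)$, for each $b\geq\lceil n/2\rceil$. Summing over even and odd $n$ separately, we get
\begin{equation}\label{tangent}
\frac{\theta\,(v'+\LL^{-1}Uv)}{(1-v)(1-v')}\ .
\end{equation}

If $2a<n$, we lift the arcs to the blow-up $A'$. Let $x'$ be a local equation of its exceptional divisor. By (\ref{total}), the conditions become $\ord x'=a$ and $\ord I'\geq n'$, where $n'=n-2a\geq1$. The Jacobian gives a factor $\LL^{-(e-1)a}$. Passing from the normalization $\LL^{(e-2)n}$ to $\LL^{(e-2)n'}$ gives a factor $\LL^{2(e-2)a}$. Their product is $\LL^{(m-2)a}$, and we also have $U^n=U^{2a}U^{n'}$.

Write $x=x'u$. The divisor of $u$ on the resolution consists of the $m$ curves of level $P^-$. So $u$ vanishes on the exceptional curve of $Y'$ only at the $m$ points where it meets these curves. At all other points we have $b=a$, and the contribution is the series $F$ of $(Y',x')$, evaluated at $v'$. There are four kinds of points.
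\begin{enumerate}
\item A point of $E^{o}$, where $E$ has level $P$. Here $Y'$ is smooth and $x'$ is a coordinate on it, so $F(n',a)=\theta\LL^{-a-1}$. Together these points give
\[\frac{\theta\,\LL^{-1}U}{1-U}\,[E^{o}]\,\phi(v')\ .\]
\item A common point of two curves of level $P$. Here $Y'$ is smooth and $x'=u_1u_2$ in suitable coordinates. Lemma \ref{Ac} gives $G_1(v')$.
\item A singular point $P'$ of $Y'$. It gives $F_{P'}(v')$.
\item One of the $m$ zeros of $u$. Here $x'$ and $u$ are part of a system of coordinates on $A'$, and they restrict to coordinates on $Y'$. The arcs with $\ord x'=a$ and $\ord u=c$ have normalized measure $\theta^2\LL^{-a-c}$, and $b=a+c$. So each of these points gives
\[\frac{\theta^2U}{1-U}\,\phi(v')\phi(v)\ .\]
\end{enumerate}
The series $F_P(v)$ is the sum of (\ref{tangent}) and of these contributions.

At the root $O$ we do the same computation for $\mathcal{Q}(U)$, without a function $x$. The arcs with $2a\geq n$ contribute
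\[\sum_{n\geq1}\LL^{(e-2)n-e\lceil n/2\rceil}U^n=\frac{w_O+\LL^{-2}U}{1-w_O}\ .\]
This is (\ref{tangent}) for $v=w_{O^-}$. The other arcs give the contributions (1), (2) and (3) with $v'=w_O$, and there are no points of the fourth kind.

So each $F_P$ is evaluated at $v=w_{P^-}$, and then $v'=w_P$. The points of the fourth kind correspond to the edges between the levels $P$ and $P^-$. Summing over the tree, we obtain the formula.
\end{proof}

\begin{corollary}\label{lct}
Let $k$ have characteristic zero, and let $(X,O)$ be as in Theorem \ref{formula}, embedded in a smooth germ of dimension $e$. Its log canonical threshold is $e-2-\rho$, where
\[\rho=\max\Big(0,\ \max_P\frac{\kappa_P-1}{2d_P}\Big)\ .\]
\end{corollary}
\begin{proof}
The denominators in Theorem \ref{formula} are $1-U$, $1-w_P$ and $1-Uw_P$. Each has the form $1-\LL^aU^b$ with $a/b\leq\rho$. So $\dim J_n(X)_O\leq(2+\rho)n+O(1)$.

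In every summand of the formula, the non-zero coefficients are Laurent polynomials in $\LL$ with positive leading coefficient. For $G_1$ this follows from the proof of Lemma \ref{Ac}. Hence top degrees do not cancel. The summand of a curve of level $P$ shows that $\dim J_n(X)_O\geq2n+(\kappa_P-1)a$ for $n=2d_Pa+1$. The jets on the smooth locus have dimension $2n$. Therefore $\limsup_n\dim J_n(X)/n=2+\rho$. By Musta\c{t}\u{a}'s theorem \cite{Mus}, the threshold is $e$ minus this limit.
\end{proof}

\section{Extracting information for toric surfaces}\label{poles}
Let $X$ be a singular affine normal toric surface, with fixed point $O$. Let $x_0,\ldots,x_{r+1}$ be the minimal monomial generators of its coordinate ring, in their natural order. They satisfy $x_{i-1}x_{i+1}=x_i^{c_i}$ for $1\leq i\leq r$, with $c_i\geq2$. The embedding dimension is $r+2$, and the multiplicity is $r+1$. Theorem \ref{formula} applies to $X$, but a single blow-up already gives a short formula.

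\begin{theorem}\label{toricsurf}
Put $w=\LL^{r-2}U^2$. Then
\[\mathcal{Q}(U)=\frac{w+\LL^{-2}U}{1-w}+\frac{(1-\LL^{-2})U}{1-U}\,\phi(w)
+\frac{\theta\,U\Delta}{1-U}\sum_{i=1}^{r}\Big(\phi(w)-\phi(\LL^{r-2}U^{c_i})\Big)\ .\]
Two toric surface singularities have the same series $Q_{geom}(T)$ if and only if their sequences $(c_1,\ldots,c_r)$ agree up to a permutation.
\end{theorem}
\begin{proof}
The vertices of the Newton polygon of the maximal ideal are $x_0$, $x_{r+1}$, and the $x_i$ with $c_i\geq3$. Let $\delta$ be the number of vertices of the last kind. The charts of the blow-up at $x_0$ and $x_{r+1}$ are smooth. The chart at one of the other vertices is the surface $u_1u_2=x_i^{c_i-2}$, where $u_1=x_{i-1}/x_i$ and $u_2=x_{i+1}/x_i$. Its exceptional divisor is $x_i=0$.

So the exceptional curve is a reduced chain of $\delta+1$ lines. The complement of its $\delta$ nodes has class $\LL+1+\delta(\LL-1)$. The computation at the root in the proof of Theorem \ref{formula}, together with Lemma \ref{Ac}, gives
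\[\mathcal{Q}(U)=\frac{w+\LL^{-2}U}{1-w}+\frac{\theta\,\LL^{-1}U}{1-U}\big(\LL+1+\delta(\LL-1)\big)\phi(w)+\sum_{c_i\geq3}G_{c_i-2}(w)\ .\]
The part with $\delta$ cancels the last term in each $G_{c_i-2}$. The indices with $c_i=2$ contribute zero to the sum in the statement. This proves the formula, which is symmetric in the $c_i$.

Conversely, $[J_2(X)_O]=\LL^{r+2}$ determines $r$. Since $\Z[\LL^{\pm1}][[U]]$ is a domain, the formula then determines $\sum_i\phi(\LL^{r-2}U^{c_i})$. The lowest term of this series gives the smallest $c_i$ and the number of times it occurs. Subtract the corresponding summands and repeat.
\end{proof}

\noindent\textit{Remark:} The second assertion is due to Nicaise \cite[Theorem 2]{Nic}, but our formula is not the one from which it is derived there. In the variable $d$ of that paper, we have $U=\LL^{-d-r}$. Our candidate poles are $-r$ and the numbers $-r+(r-2)/c$, for $c\in\{2,c_1,\ldots,c_r\}$. The two lists agree if $r=1$, or if all $c_i\leq3$. For $r\geq2$ and $c_i=4$, the list in \cite{Nic} contains $-(2r+3)/4$, where we find $-(3r+2)/4$. The first value cannot be a pole, because it is larger than minus the log canonical threshold. This threshold is $(r+2)/2$, by \cite{Mou} or by Corollary \ref{lct}. The difference comes from the double points that remain after the first blow-up. For $r\geq2$, the ideal of the strict transform has order one at these points, and not order two.

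\section{Toric varieties of higher dimension}\label{toric}
Now let $k$ be algebraically closed of characteristic zero. Let $X\subset\A^e$ be an affine toric variety, not necessarily normal, whose origin $O$ is a fixed point. Its ideal is generated by binomials $x^{u^+}-x^{u^-}$. Here $u=u^+-u^-$ runs over a finite set $\mathcal{B}\subset\Z^e$, and $u^+,u^-\in\N^e$ are non-zero. We split a jet into an order vector and an angular part, as is done for arcs in \cite{LejReg}. Related ideas occur in the computation of log canonical thresholds of binomial ideals by Blanco and Encinas \cite{BE}.

Fix $n\geq1$. For $\nu\in\{1,\ldots,n\}^e$, we put
\[\ell_\nu(u)=\min(\nu\cdot u^+,\nu\cdot u^-),\qquad \mathcal{B}_\nu=\{u\in\mathcal{B}\,|\,\ell_\nu(u)<n\}\ .\]
We call $\nu$ \emph{admissible} if $\nu\cdot u=0$ for all $u\in\mathcal{B}_\nu$. Let $s(\nu)$ be the number of indices with $\nu_i<n$. Let $\Lambda_\nu\subset\Z^e$ be the lattice spanned by $\mathcal{B}_\nu$, let $r(\nu)$ be its rank, and let $\tau(\nu)$ be the order of the torsion subgroup of $\Z^e/\Lambda_\nu$. Finally, let $\lambda(\nu)$ be the largest value of $\sum_{u\in I}(n-\ell_\nu(u))$, taken over the linearly independent subsets $I$ of $\mathcal{B}_\nu$.

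\begin{theorem}\label{toricall}
For every $n\geq1$,
\[[J_n(X)_O]=\sum_{\nu\ \mathrm{admissible}}\tau(\nu)\,\theta^{s(\nu)-r(\nu)}\,\LL^{\,en-(\nu_1+\dots+\nu_e)-\lambda(\nu)}\ .\]
This is a conical function of $n$. In particular, $Q_{geom}(T)$ is rational over $\Z[\LL^{\pm1}]$.
\end{theorem}
\begin{proof}
Consider the jets on $\A^e$ modulo $t^n$ with $\ord x_i=\nu_i$, where $\nu_i=n$ means $x_i\equiv0$. The binomials outside $\mathcal{B}_\nu$ vanish on these jets. If $u\in\mathcal{B}_\nu$ and $\nu\cdot u\neq0$, the corresponding binomial vanishes on none of them. So we may assume that $\nu$ is admissible. Then each $u\in\mathcal{B}_\nu$ is supported on the indices with $\nu_i\leq\ell_\nu(u)<n$.

For $\nu_i<n$, write
\[x_i=t^{\nu_i}\epsilon_i\exp\Big(\sum_{j=1}^{n-1-\nu_i}\xi_{ij}t^j\Big),\qquad \epsilon_i\neq0\ .\]
The binomial of $u\in\mathcal{B}_\nu$ vanishes modulo $t^n$ if and only if
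\[\epsilon^u=1\qquad\mbox{and}\qquad \sum_iu_i\xi_{ij}=0\quad\mbox{for }1\leq j<n-\ell_\nu(u)\ .\]
The conditions on $\epsilon$ define a diagonalizable group, with class $\tau(\nu)(\LL-1)^{s(\nu)-r(\nu)}$. The conditions on $\xi$ are linear, and they are separate for different $j$.

Choose a basis $I\subset\mathcal{B}_\nu$ of $\Lambda_\nu\otimes\mathbb{Q}$ greedily, by increasing values of $\ell_\nu$. This choice attains the maximum $\lambda(\nu)$. For each $j$, the elements of $I$ with $\ell_\nu(u)<n-j$ form a basis of the span of all such elements of $\mathcal{B}_\nu$. So the linear conditions have total rank $\lambda(\nu)-r(\nu)$. The number of variables $\xi_{ij}$ is $en-\sum_i\nu_i-s(\nu)$. Multiplying the two classes, we get the summand in the statement.

Finally, partition the pairs $(n,\nu)$ according to the signs of all differences between the linear forms $n$, $\nu_i$ and $\nu\cdot u^{\pm}$. On each part, admissibility and the numbers $s$, $r$ and $\tau$ are constant, and $\lambda$ is linear. So the sum is conical, and Lemma \ref{conical} applies.
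\end{proof}

For a rational surface singularity, the series determines the multiplicity, because it determines the embedding dimension. This fails for toric threefolds.

\begin{prop}\label{example}
There exist two normal affine toric threefolds with isolated singularities, of multiplicities $7$ and $8$, that have the same series $Q_{geom}(T)$.
\end{prop}
\begin{proof}
Let $X\subset\A^e$ be the cone over a smooth projective surface $V$ whose homogeneous ideal is generated by quadrics. Every jet divisible by $t^{\lceil n/2\rceil}$ lies in $J_n(X)$. A jet of order $a<n/2$ has the form $t^az$, with $z$ given modulo $t^{n-a}$ and $z(0)\neq0$. It lies on $X$ if and only if $z$ lies on $X$ modulo $t^{n-2a}$. Since $X\setminus\{O\}$ is smooth, we obtain
\[[J_n(X)_O]=\LL^{e\lfloor n/2\rfloor}+(\LL-1)[V]\sum_{1\leq a<n/2}\LL^{3(n-2a-1)+ea}\ .\]
So the series depends only on $e$ and $[V]$.

Take for $V$ the rational normal scroll of type $(3,4)$, and then $\Pro^1\times\Pro^1$ embedded by $\mathcal{O}(2,2)$. Both are smooth, projectively normal toric surfaces in $\Pro^8$, with ideal generated by quadrics. Both have class $(\LL+1)^2$. Their degrees, which are the multiplicities of the cones, are $7$ and $8$.
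\end{proof}

\end{document}
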